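\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Orthogonality preservers and Gram matrices]{Orthogonality preservers of
Hilbert $C^*$-modules via commuting Gram matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hilbert $C^*$-modules, orthogonality preservers, Gram matrices,
local maps, automatic continuity}
\subjclass[2020]{46L08, 46H40}

\begin{abstract}
Let $E$ and $F$ be Hilbert modules over a $C^*$-algebra $A$, with $E$ full,
and let $\theta:E\to F$ be a possibly unbounded $A$-module map that preserves
orthogonality. Leung, Ng and Wong proved, first for $A$ of real rank zero and
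later in general, that
$$
\ip{\theta(x)}{\theta(y)}=u\ip{x}{y}\qquad(x,y\in E)
$$
for a central positive multiplier $u$ of $A$. We give a short proof, valid for
every $A$. It rests on the observation that the Gram matrix of finitely many
vectors commutes with the Gram matrix of their images. A separate argument
shows that every local linear map between Hilbert $A$-modules is a module map.
This confirms the conjecture of the same authors that the formula also holds
for local maps.
\end{abstract}

\maketitle

\section{Introduction and notation}

A linear map between Hilbert spaces that sends orthogonal vectors to orthogonal
vectors multiplies all inner products by one non-negative constant. For Hilbert
modules over a $C^*$-algebra $A$, one expects the constant to be replaced by a
central multiplier of $A$. Here a linear map $\theta:E\to F$ \emph{preserves
orthogonality} if $\ip{x}{y}=0$ implies $\ip{\theta(x)}{\theta(y)}=0$, and the
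expected conclusion, for a full module $E$, is that some $u\in Z(M(A))_+$
satisfies
\begin{equation}\label{eq:main}
\ip{\theta(x)}{\theta(y)}=u\ip{x}{y}\qquad(x,y\in E).
\end{equation}
Some compatibility of $\theta$ with the module action is needed
\cite[Example 1.1]{LNW-rr0}. One may ask that $\theta$ be a module map, or only
that it be \emph{local}, meaning that $xa=0$ implies $\theta(x)a=0$
($x\in E$, $a\in A$).

For module maps, \eqref{eq:main} is due to Ili\v{s}evi\'c and Turn\v{s}ek
\cite{IT} when $A$ is a standard $C^*$-algebra. Leung, Ng and Wong obtained it
for commutative $A$ \cite{LNW-comm}, for $A$ of real rank zero
\cite[Theorem 2.3]{LNW-rr0}, and finally for all $A$
\cite[Theorem 3.2]{LNW-gen}. The last two proofs assemble $u$ inside $A^{**}$.
They construct central elements in corners, pass to central covers, select a
maximal orthogonal family, bound the pieces uniformly, and then carry the
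resulting weak-$*$ limit back to $M(A)$. Bounded maps were treated by Frank,
Mishchenko and Pavlov \cite{FMP}, and pairs of bounded maps by Frank, Moslehian
and Zamani \cite{FMZ}, by means of self-dual modules over $A^{**}$. W\'ojcik
and Zamani \cite{WZ} have a direct argument for unital commutative $A$ when
some $\ip{x}{x}$ is invertible.

For local maps, \eqref{eq:main} is \cite[Conjecture 1.2]{LNW-rr0}. It was
verified for commutative algebras in \cite{LNW-comm}. The journal version of
\cite{LNW-rr0} covers standard algebras, $W^*$-algebras, and properly infinite
unital algebras of real rank zero.

This article contains two results, both for an arbitrary $C^*$-algebra $A$.
\begin{enumerate}
\item A short proof of \eqref{eq:main} for module maps
(Theorem \ref{thm:main}). The main theorem of \cite{LNW-rr0} is the special
case in which $A$ has real rank zero.
\item A proof that local maps are module maps (Proposition \ref{prop:local}),
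and hence of the conjecture (Corollary \ref{cor:local}). This is not needed
for (1).
\end{enumerate}

The idea behind (1) is to look at three vectors at once. We show that their
Gram matrix commutes with that of their images. One entry of this relation
gives
$$
\ip{x}{y}\ip{\theta(z)}{\theta(w)}=\ip{\theta(x)}{\theta(y)}\ip{z}{w},
$$
so that $\ip{x}{y}\mapsto\ip{\theta(x)}{\theta(y)}$ satisfies the defining
equation of a central multiplier. Thus $u$ is obtained in one piece, with no
bidual, open projections, central covers or maximal families. The only
analytic tools are the spectral theorem and the uniform boundedness principle.

The individual devices are familiar. Treating $n$-tuples as a module over
$M_n(A)$ is standard. So is the passage from functions with disjoint supports
to spectral projections, which is used in \cite[Lemma 3.1]{LNW-gen} to show
that an element is central in a corner of $A^{**}$. What we add is to apply it
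to Gram matrices, which removes the need to patch local information together.

We now fix notation. Throughout, $A$ is a $C^*$-algebra, $\tilde A$ is its
unitization, and $Z(M(A))$ is the center of its multiplier algebra. The right
Hilbert $A$-modules $E$ and $F$ are also regarded as $\tilde A$-modules, and
inner products are linear in the second variable. We call $E$ \emph{full} if
its inner products span a dense subspace of $A$. Module maps and local maps are
$\mathbb C$-linear, and their continuity is never assumed.

\section{Orthogonality preserving module maps over an arbitrary
$C^*$-algebra}\label{sec:module}

In this section $\theta:E\to F$ is an orthogonality preserving $A$-module map,
and we write
$$
[x,y]:=\ip{\theta(x)}{\theta(y)}\qquad(x,y\in E).
$$
This form is sesquilinear, it vanishes whenever $\ip{x}{y}=0$, and it satisfies
$[xa,yb]=a^*[x,y]b$ for $a,b\in\tilde A$.

The first lemma is a standard fact about full modules.

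\begin{lemma}\label{lem:norm}
If $E$ is full and $d\in A$, then the operator $w\mapsto wd$ on $E$ has norm
$\|d\|$.
\end{lemma}

\begin{proof}
The norm is at most $\|d\|$. Let $0<t<\|d\|^2$ and $b:=(dd^*-t)_+$. Then
$b\neq0$ and $bdd^*b\geq tb^2$. By fullness, $wb\neq0$ for some $w\in E$. With
$r:=\ip{w}{w}^{1/2}$ we have $\|wa\|^2=\|raa^*r\|$ for all $a\in A$, so
$$
\|(wb)d\|^2=\|rbdd^*br\|\geq t\|rb^2r\|=t\|wb\|^2.\qedhere
$$
\end{proof}

The next lemma is the only place where we use that $\theta$ preserves
orthogonality.

\begin{lemma}\label{lem:gram}
For any $z_1,\dots,z_n\in E$, the matrices $G:=(\ip{z_i}{z_j})_{i,j}$ and
$G':=([z_i,z_j])_{i,j}$ commute.
\end{lemma}

\begin{proof}
For $R,S\in M_n(\tilde A)$, the $(i,j)$ entries of $R^*GS$ and $R^*G'S$ are
$\ip{x}{y}$ and $[x,y]$, where $x=\sum_kz_kR_{ki}$ and $y=\sum_kz_kS_{kj}$.
Hence $R^*GS=0$ implies $R^*G'S=0$. As $G$ is self-adjoint, it follows that
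\begin{equation}\label{eq:disjoint}
f(G)\,G'\,g(G)=0\quad\text{for continuous }f,g:\mathbb R\to\mathbb R
\text{ with }fg=0.
\end{equation}
Represent $M_n(\tilde A)$ faithfully and unitally on a Hilbert space. Let
$s\in\mathbb R$, and let $p$ be the spectral projection of $G$ for
$(-\infty,s]$. Choose continuous $f_k,g_k:\mathbb R\to[0,1]$, vanishing on
$[s+1/k,\infty)$ and on $(-\infty,s+1/k]$ respectively, that converge pointwise
to the indicator functions of $(-\infty,s]$ and $(s,\infty)$. Then $f_kg_k=0$,
while $f_k(G)\to p$ and $g_k(G)\to1-p$ strongly. By \eqref{eq:disjoint},
$$
pG'(1-p)=0=(1-p)G'p.
$$
So $G'$ commutes with every such $p$, and therefore with $G$.
\end{proof}

\begin{proposition}\label{prop:identity}
For all $x,y,z,w\in E$,
\begin{equation}\label{eq:key}
\ip{x}{y}\,[z,w]=[x,y]\,\ip{z}{w}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $x$ and $w$, and put $\Delta(y,z):=\ip{x}{y}[z,w]-[x,y]\ip{z}{w}$. If
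$z_1=x$ and $z_2=w$ in Lemma \ref{lem:gram}, then the $(1,2)$ entry of
$GG'-G'G=0$ reads $\sum_k\Delta(z_k,z_k)=0$. Apply this to the lists $(x,w,y)$
and $(x,w)$ and subtract, to get $\Delta(y,y)=0$ for every $y\in E$. Since
$\Delta$ is linear in its first variable and conjugate-linear in its second,
polarization gives $\Delta=0$.
\end{proof}

\begin{theorem}[Leung, Ng and Wong \cite{LNW-rr0,LNW-gen}]\label{thm:main}
Let $A$ be a $C^*$-algebra, and let $E$ and $F$ be Hilbert $A$-modules with $E$
full. For every orthogonality preserving $A$-module map $\theta:E\to F$ there
is $u\in Z(M(A))_+$ such that
$$
\ip{\theta(x)}{\theta(y)}=u\ip{x}{y}\qquad(x,y\in E).
$$
Consequently $\theta$ is bounded, with $\|\theta\|^2\leq\|u\|$.
\end{theorem}

\begin{proof}
Let $\Gamma\subseteq A\oplus A$ be the linear span of the pairs
$(\ip{x}{y},[x,y])$, and let
$$
B:=\{d\in A:(c,d)\in\Gamma\text{ for some }c\text{ with }\|c\|\leq1\}.
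$$
By \eqref{eq:key}, $\ip{z}{w}d=[z,w]c$ for all $(c,d)\in\Gamma$. Hence
$$
\|\ip{wd}{z}\|\leq\|[z,w]\|\qquad(z,w\in E;\ d\in B).
$$
For fixed $w$, the uniform boundedness principle for the maps
$z\mapsto\ip{wd}{z}$ gives $\sup_{d\in B}\|wd\|<\infty$. The same principle for
the maps $w\mapsto wd$, together with Lemma \ref{lem:norm}, then shows that $B$
is bounded. So $\Gamma$ is the graph of a bounded linear map. Its domain is
dense, by fullness, and it extends to a bounded linear map $L:A\to A$ with
$L(\ip{x}{y})=[x,y]$.

For $a,b\in A$ we have
$$
L(ab)=L(a)b=aL(b).
$$
Indeed, it suffices to check this when $a$ and $b$ are inner products. The
first equality is then $[x,yb]=[x,y]b$, and the second is \eqref{eq:key}. Thus
$(L,L)$ is a double centralizer, that is, there is $v\in M(A)$ with
$va=av=L(a)$ for all $a\in A$. Since $v$ commutes with $A$, it is central in
$M(A)$, and
\begin{equation}\label{eq:v}
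[x,y]=v\ip{x}{y}\qquad(x,y\in E).
\end{equation}
Finally, put $u:=|v|\in Z(M(A))_+$. The element $[x,x]=v\ip{x}{x}$ is positive,
so it equals its absolute value $u\ip{x}{x}$. Polarization completes the proof.
\end{proof}

\begin{remark}\label{rem:forms}
(a) Up to \eqref{eq:v}, we used only the three properties of $[\cdot,\cdot]$
listed at the start of this section. So \eqref{eq:v} holds, with
$v\in Z(M(A))$, for every $A$-valued form on a full module that has these
properties. Taking $[x,y]=\ip{T(x)}{S(y)}$ for module maps $T,S:E\to F$, we
obtain the theorem of \cite{FMZ} on orthogonality preserving pairs, without its
boundedness hypothesis.

(b) Suppose that $E$ is not full, and let $I$ be the closed span of its inner
products. Every $y\in E$ has the form $y'\ip{y'}{y'}$ with $y'\in E$
\cite[Proposition 2.31]{RW}, so $[x,y]=[x,y']\ip{y'}{y'}\in I$. The proof
therefore applies to $E$ as a full Hilbert $I$-module. It gives \eqref{eq:main}
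with $u\in Z(M(I))_+$, which is the form of the result in \cite{LNW-gen}.
\end{remark}

\section{Local maps and the conjecture of Leung, Ng and Wong}

It is shown in \cite{LNW-auto} that a local map between Hilbert $A$-modules is
a module map if it is bounded, or if $A$ is commutative or finite dimensional.
We now remove these restrictions. As in \cite{LNW-auto}, the contradiction
comes from the classical method of adding up functions with disjoint supports.

\begin{proposition}\label{prop:local}
Every local map $\Psi:E\to F$ is an $A$-module map.
\end{proposition}

\begin{proof}
If $y\in E$ and $b\in\tilde A$ satisfy $yb=0$, then $\Psi(y)ba=0$ for all
$a\in A$, and so $\Psi(y)b=0$. Fix $x\in E$ and a self-adjoint $h\in A$. It
suffices to show that $w:=\Psi(xh)-\Psi(x)h$ is zero. Define
$$
D(f):=\Psi(xf(h))-\Psi(x)f(h)\qquad(f\in C(\mathbb R)).
$$
The map $D$ is linear, and it sends the function $t\mapsto kt+l$ to $kw$. By
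locality, $D(f)b=0$ whenever $f(h)b=0$. Therefore, for $b\in\tilde A$ and
$k,l\in\mathbb R$,
\begin{equation}\label{eq:slope}
f(h)b=(kh+l)b\quad\text{implies}\quad D(f)b=k\,wb.
\end{equation}

Suppose that $w\neq0$. Then $\{g\in C(\sigma(h)):wg(h)=0\}$ is a proper closed
ideal. So there is a non-empty compact set $S\subseteq\sigma(h)$ such that
$wg(h)=0$ exactly when $g$ vanishes on $S$.

We claim that $S$ has no isolated point. If $s$ is one, take a continuous $g$
that equals $1$ at $s$ and vanishes on the rest of $S$. Then $v:=wg(h)$ is
non-zero and $v(h-s)=0$. The element $b:=\ip{v}{v}$ satisfies $b(h-s)=0$, so
$hb=sb$ and $g(h)b=b$. Now \eqref{eq:slope}, with $f=0$, $k=1$ and $l=-s$,
gives $wb=0$. Hence $vb=wg(h)b=0$ and $b^2=\ip{v}{vb}=0$, contradicting
$v\neq0$.

Thus $S$ is infinite, and we can choose pairwise disjoint bounded open
intervals $I_1,I_2,\dots$ that all meet $S$. Fix $n$. Take $g\in C_c(I_n)$ with
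$0\leq g\leq1$ and $\gamma:=\|wg(h)\|>0$, and put $k:=2n/\gamma$. Cover the
support of $g$ by the interiors of compact intervals
$J_1,\dots,J_m\subseteq I_n$ of length at most $2^{-n}/k$, with
$J_i\cap J_j=\emptyset$ for $|i-j|\geq2$. By a partition of unity,
$g=\sum_j\varphi_j$, where $\varphi_j\geq0$ is continuous and supported in
$J_j$. For one of the two parities of $j$, the sum $g_n$ of the corresponding
$\varphi_j$ satisfies $\|wg_n(h)\|\geq\gamma/2$. The intervals $J_j$ of this
parity are disjoint. So there is $f_n\in C_c(I_n)$ with $0\leq f_n\leq2^{-n}$
and $f_n(t)=k(t-\min J_j)$ on each of them.

The function $f:=\sum_nf_n$ is continuous and agrees with $f_n$ on $I_n$. Keep
the notation above for a given $n$. Applying \eqref{eq:slope} to
$b=\varphi_j(h)$ and summing over the chosen parity, we get
$D(f)g_n(h)=k\,wg_n(h)$. Since $0\leq g_n\leq1$, this yields
$\|D(f)\|\geq k\gamma/2=n$. This cannot hold for every $n$, so $w=0$.
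\end{proof}

Proposition \ref{prop:local} and Theorem \ref{thm:main} together establish
\cite[Conjecture 1.2]{LNW-rr0}.

\begin{corollary}\label{cor:local}
Let $A$ be a $C^*$-algebra, and let $E$ and $F$ be Hilbert $A$-modules with $E$
full. For every orthogonality preserving local map $\Psi:E\to F$ there is
$u\in Z(M(A))_+$ such that
$$
\ip{\Psi(x)}{\Psi(y)}=u\ip{x}{y}\qquad(x,y\in E).
$$
\end{corollary}

\end{document}
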